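\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\Can}{{}^\omega 2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title{Linearly ordered constructibility real degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear orders that can be the order-type of the constructibility real degrees. We prove that a constructible scattered linear order of size at most $\aleph_1$ is realized in a generic extension of $\LL$ if and only if it has a least element, is $\sigma$-directed, and has no $(\omega,\omega^*)$-gap; the forcing can always be taken to be ccc. We also prove that the real degrees can form a dense linear order. On the other hand, $\mathsf{ZF}$ proves that they contain no copy of the real line, which answers a question of Notaro.
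\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E45}
\keywords{constructibility degrees, real degrees, initial segments, linear orders, Jensen's forcing}
\maketitle

\section{Introduction}

In \cite{Sacks}, Sacks showed that a generic extension of $\LL$ can have exactly two constructibility degrees of reals. Since then, a central problem of the area has been to determine which orders can be isomorphic to the poset $(\Dc,\le_c)$ of these degrees, or to one of its initial segments.

Among the orders that are countable in $\LL$, Adamowicz \cite{Adamowicz} realized the well-founded join-semilattices as initial segments, and Groszek and Shore \cite{GroszekShore} realized the dual algebraic lattices. Lubarsky \cite{Lubarsky} found an obstruction: a lattice that is countable in $\LL$ and isomorphic to $\Dc$ must be complete. Together, these results settle the problem for countable linear orders.

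For uncountable linear orders there are several examples. The degrees are well-ordered in the iterated Sacks model \cite{BaumgartnerLaver}, with order-type $\omega_2$, and Notaro \cite{NotaroMinimal} has recently obtained the same order-type by a ccc forcing. Groszek \cite{Groszek} realized $1+\omega_1^*$ by an inverse iteration of Sacks forcing, and Kanovei \cite{Kanovei} obtained further examples by iterating Sacks forcing along ill-founded orders.

We give a single construction that applies to every linear order of size at most $\aleph_1$. Its first consequence is a classification in the scattered case. A \emph{countable gap} is a gap of type $(\omega,\omega^*)$, and an order is \emph{$\sigma$-directed} if each of its countable subsets has an upper bound.

\begin{theorem}\label{thm:main1}
Let $I\in\LL$ be a scattered linear order of size at most $\aleph_1$ in $\LL$. The following are equivalent:
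\begin{enumerate}[label={\upshape \arabic*)}]
\item In some ccc generic extension of $\LL$, $(\Dc,\le_c)\cong I$.
\item In some generic extension of $\LL$, $(\Dc,\le_c)\cong I$.
\item In $\LL$, the order $I$ has a least element, is $\sigma$-directed, and has no countable gaps.
\end{enumerate}
\end{theorem}

For instance, $\omega_1+\omega^*$, $\omega+\omega_1^*$, $\omega_1+\omega_1^*$ and $1+\alpha^*$, for any $\alpha<\omega_2$, are all possible order-types of $\Dc$. No degree has more than $\aleph_1$ predecessors, so the bound on the size leaves out only the orders of cofinality $\omega_2$.

The second consequence lies at the opposite extreme. An iteration of Sacks forcing along a dense order does not yield it, since every coordinate of the iteration contributes a jump.

\begin{theorem}\label{thm:main2}
In some ccc generic extension of $\LL$, $(\Dc,\le_c)$ is an infinite dense linear order.
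\end{theorem}

Both theorems follow from a representation of the degrees in our models (Theorem~\ref{thm:representation}). It has the same form as the one found by Notaro \cite{Notaro} for the side-by-side Sacks model. In that paper, Notaro also shows that $(\mathcal P(\omega),\subseteq)$ is never an ideal of $\Dc$, and asks whether it can consistently be embedded into $\Dc$ as a lattice, as a join-semilattice, or as a partial order. The next result gives a negative answer to all three questions. It also shows that the order in Theorem~\ref{thm:main2} can never be Dedekind complete.

\begin{theorem}[$\mathsf{ZF}$]\label{thm:main3}
There is no strictly increasing map from $(\mathbb R,<)$ to $(\Dc,<_c)$. In particular, $(\mathcal P(\omega),\subseteq)$ does not embed into $(\Dc,\le_c)$ as a partial order.
\end{theorem}

Section~\ref{sec:pre} collects the facts on degrees, linear orders and generic points that we need. Section~\ref{sec:representation} contains the forcing construction and the representation theorem, from which we derive Theorems~\ref{thm:main1} and~\ref{thm:main2} in Section~\ref{sec:mainproofs}. In Section~\ref{sec:last} we prove Theorem~\ref{thm:main3}, along with the following result, which shows that Theorem~\ref{thm:main2} has no analogue for atomless Boolean algebras.

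\begin{theorem}[$\mathsf{ZF}$]\label{thm:main4}
No principal ideal of $(\Dc,\le_c)$ is an infinite Boolean algebra.
\end{theorem}

\section{Preliminaries}\label{sec:pre}

We refer to \cite{Jech} for forcing and to \cite{Kechris} for descriptive set theory. A \emph{real} is an element of $\Can$, which we also regard as a subset of $\omega$.

\subsection{Constructibility real degrees}\label{sec:pre:degrees}

We write $x\le_c y$ for $x\in\LL(y)$, and use $\equiv_c$ and $<_c$ accordingly. The \emph{real degree} of a real $r$ is its $\equiv_c$-class $\mathbf r$ among the reals, and $\Dc$ is the set of all real degrees. The join of finitely or countably many reals is denoted by $\oplus$ or $\bigoplus$. Countable joins show that $\Dc$ is $\sigma$-directed.

The relation $\le_c$ is absolute. Hence the degrees below $\mathbf r$ are exactly the real degrees of $\LL[r]$, and they form a set of size at most $\aleph_1$ in $\LL[r]$. We denote by $<_{\LL[r]}$ the canonical well-ordering of $\LL[r]$. If $\omega_1^{\LL[r]}=\omega_1^{\LL}$, then every real of $\LL[r]$ is of the form $\Phi(r)$ for a Borel map $\Phi$ coded in $\LL$.

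The following theorem is used only in Section~\ref{sec:last}.

\begin{theorem}[Groszek--Slaman \cite{GroszekSlaman}]\label{thm:GS}
Let $N$ be an inner model of $\mathsf{ZFC}$ such that every countable subset of $\Can\cap N$ is included in a set that belongs to $N$ and is countable in $N$. If $N$ includes a nonempty perfect set of reals, then every real belongs to $N$.
\end{theorem}

\subsection{Linear orders}

Let $I$ be a linear order. An initial segment of $I$ is \emph{principal} if it has a greatest element. A \emph{gap} is a nonempty proper initial segment $z$ such that $z$ has no greatest element and $I\setminus z$ has no least element. The gap is \emph{countable} if $z$ has a countable cofinal subset and $I\setminus z$ has a countable coinitial subset.

Hausdorff's equivalence relations $\sim_\xi$ on $I$ are defined by recursion: $\sim_0$ is equality; $a\sim_{\xi+1}b$ if the closed interval between $a$ and $b$ meets only finitely many $\sim_\xi$-classes; at limits we take unions. The classes are convex. Whether $a\sim_\xi b$ depends only on the interval between $a$ and $b$, and it is absolute. The order $I$ is \emph{scattered}, i.e., it contains no copy of $\mathbb Q$, if and only if all its elements are $\sim_\xi$-equivalent for some $\xi$ (see \cite[Chapter 5]{Rosenstein}).

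\begin{lemma}\label{lemma:cuts}
If a scattered linear order belongs to an inner model $N$, then so do all its initial segments.
\end{lemma}
\begin{proof}
Let $z$ be a nonempty proper initial segment, and let $\delta$ be least such that $a\sim_\delta b$ for some $a\in z$ and $b\notin z$. Then $\delta=\xi+1$ for some $\xi$, and $z$ is a union of $\sim_\xi$-classes. Only finitely many classes meet $[a,b]$, so $z$ has a last class. This class belongs to $N$, and $z$ is its downward closure.
\end{proof}

\subsection{Generic points}\label{sec:pre:generic}

Until the end of Section~\ref{sec:representation}, all Polish spaces, Borel sets and Borel maps are coded in $\LL$, and are reinterpreted in generic extensions through their codes. We use Shoenfield's absoluteness theorem without mention, and we treat points of Polish spaces as reals.

A \emph{generic point} of a nonempty Polish space $W$ is a point, in some generic extension, that belongs to every dense open set coded in $\LL$. Such a point is added by forcing with a countable base of $W$. Conversely, every countable forcing is equivalent to one of this form. We say that a statement holds \emph{generically} on $W$ if it is forced to hold of the generic point. A Borel set contains the generic point generically if and only if it is comeager.

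To \emph{shrink} $W$ is to replace it with a dense $G_\delta$ subset of a nonempty open subset of $W$. Generic points of the new space are generic points of the old one. By shrinking, we can decide any given statement about the generic point, make any given Borel map continuous, and make any Borel property that holds generically hold everywhere.

Let $w$ be a generic point of $W$ and let $r=F(w)$, where $F$ is Borel. Then $\LL[w]$ is a generic extension of $\LL[r]$ by the quotient forcing, which is a subset of the base of $W$. Every $\LL[r]$-generic filter for this quotient yields a generic point $w'$ of $W$ with $F(w')=r$.

We say that $w$ and $w'$ are \emph{mutually generic over $r$} if $\LL[w]$ and $\LL[w']$ are mutually generic extensions of $\LL[r]$. In this case, for all reals $p,t\in\LL[w]$,
\begin{equation}\label{eq:mutual}
r\le_c p\ \text{ and }\ t\le_c p\oplus w'\quad\Longrightarrow\quad t\le_c p.
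\end{equation}
Indeed, $w'$ is generic over $\LL[w]$ for a forcing in $\LL[p]$. Some condition forces over $\LL[w]$ that a name in $\LL[p]$ equals $\check t$, and $t$ can be read in $\LL[p]$ from this condition and this name.

\section{Representing the real degrees along a linear order}\label{sec:representation}

Fix in $\LL$ a $\sigma$-directed linear order $I$ of size at most $\aleph_1$ with a least element $0$. Given a generic extension containing a family of reals $\langle g_a\mid a\in I\rangle$, let $\hat I$ be the set of all principal initial segments and all countable gaps of $I$ in that extension, and let
\[
\mathcal R\coloneqq\big\{z\in\hat I\mid \forall a\in I\ (g_a\le_c z\Rightarrow a\in z)\big\}.
\]
The condition that defines $\mathcal R$ is the one introduced in \cite[\S 3]{Notaro}. The goal of this section is the following theorem.

\begin{theorem}\label{thm:representation}
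There is a ccc forcing in $\LL$ that adds reals $\langle g_a\mid a\in I\rangle$ such that, in the extension, the map
\[
\Omega\colon \mathbf r\longmapsto\{a\in I\mid g_a\le_c r\}
\]
is an isomorphism from $(\Dc,\le_c)$ onto $(\mathcal R,\subseteq)$, and $\Omega(\mathbf g_a)=\{b\in I\mid b\le a\}$ for every $a\in I$.
\end{theorem}

Like Jensen's forcing \cite{Jensen}, our forcing is a union of $\omega_1$ countable posets, whose antichains are sealed with the help of $\diamondsuit$. Its fusions keep track of projections, as in \cite{Kanovei}. However, it is not built inside an iteration of Sacks forcing, and we do not require $g_b$ to compute the reals $g_a$, for $a<b$, uniformly in $a$. This freedom lets us insert a new degree at any position of the order at any stage.

\subsection{Systems}

We work in $\LL$. A \emph{system} $(X,J)$ consists of a countable set $J\subseteq I$ with $0\in J$, a nonempty Polish space $X$, and continuous maps $x\mapsto x_a$ from $X$ to $\Can$, for $a\in J$, called \emph{coordinates}. The \emph{$a$-fiber} of $x$ is $\{x'\in X\mid x'_a=x_a\}$, and $[U]_a$ is the union of the $a$-fibers that meet $U$. We require $x\mapsto x_0$ to be constant, and the following to hold:
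\begin{enumerate}[label={\upshape (S\arabic*)}]
\itemsep0.3em
\item\label{S1} In every generic extension, for all $a\le b$ in $J$ and all $x,x'\in X$, we have $x_a\le_c x_b$, and $x_b=x'_b$ implies $x_a\equiv_c x'_a$.
\item\label{S2} If $U$ is open and $a\in J$, then $[U]_a$ is open.
\item\label{S3} If $a<b$ are in $J$, every nonempty open set contains points $x,x'$ with $x_a=x'_a$ and $x_b\ne x'_b$.
\end{enumerate}
By \ref{S2} and continuity, \ref{S3} gives the following: if $a<b$, every nonempty open set includes nonempty open sets $V,V'$ such that
\begin{equation}\label{eq:split}
V\subseteq[V']_a\quad\text{and}\quad x_b\ne x'_b\ \text{ for all }x\in V,\ x'\in V'.
\end{equation}

\begin{lemma}\label{lemma:fiber}
Let $(X,J)$ be a system, let $x$ be a generic point of $X$, and let $a\in J$.
\begin{enumerate}[label={\upshape \arabic*)}]
\item If $x'$ is generic over $\LL[x]$ for the relatively open subsets of the $a$-fiber of $x$, then $x'$ is a generic point of $X$.
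\item If $b\in J$ and $a<b$, then $x_b\not\le_c x_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $D$ be dense open and let $V$ be basic open. The open set $[V\cap D]_a$ is dense in $[V]_a$: if $O\subseteq[V]_a$ is nonempty and open, then $[O]_a\cap V$ is nonempty and open, so it meets $D$. Hence, if $x\in[V]_a$, then $x\in[V\cap D]_a$. This means that $D$ is dense in the $a$-fiber of $x$, and so $x'\in D$.

2) Otherwise, some nonempty open $U$ forces $x_b=\Phi(x_a)$ for some Borel $\Phi$. Take $V,V'\subseteq U$ as in \eqref{eq:split}. By 1), there are generic points $x\in V$ and $x'\in V'$ with $x_a=x'_a$. Then $x_b=\Phi(x_a)=x'_b$, a contradiction.
\end{proof}

Let $(X,J)$ and $(Y,K)$ be systems with $J\subseteq K$. A \emph{refinement} is a continuous map $h\colon Y\to X$ such that, for all $y\in Y$ and $a\in J$, we have $h(y)_a=y_a$, and $h$ maps the $a$-fiber of $y$ onto a dense subset of the $a$-fiber of $h(y)$. Taking $a=0$, we see that a refinement has dense range. A composition of refinements is a refinement.

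\begin{lemma}\label{lemma:limit}
Let $(X_n,J_n)_{n\in\omega}$ be systems, with refinements $X_{n+1}\to X_n$. Then the inverse limit $X$, with the inherited coordinates indexed by $\bigcup_n J_n$, is a system, and the projections $h_n\colon X\to X_n$ are refinements.
\end{lemma}
\begin{proof}
We use the Mittag-Leffler theorem: given an inverse sequence of nonempty Polish spaces and continuous maps with dense ranges, the projections from the inverse limit have dense ranges. Thus $X$ is a nonempty Polish space. The $a$-fiber of a point of $X$ is the inverse limit of the $a$-fibers of its projections. Applying the same theorem to these fibers, we see that each $h_n$ has the density property of a refinement.

Condition \ref{S1} is inherited. The sets $h_n^{-1}[U]$, with $U$ open and $n$ as large as we like, form a base of $X$. If $a\in J_n$, the density property gives $[h_n^{-1}[U]]_a=h_n^{-1}[[U]_a]$, which proves \ref{S2}. By the same equality, if $V,V'\subseteq U$ satisfy \eqref{eq:split}, then so do their preimages. This proves \ref{S3}.
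\end{proof}

\subsection{Configurations}

Fix a system $(X,J)$. The finite stages of our fusions are finite tuples of generic points of $X$, described as follows.

Let $W$ be a nonempty Polish space and let $\mathcal U$ be a nonempty finite set of Borel maps $u\colon W\to X$, called \emph{nodes}. For $w\in W$ and $a\in J$, let $w_a\coloneqq\bigoplus_{u\in\mathcal U}u(w)_a$. We say that $(W,\mathcal U)$ is a \emph{configuration} if, generically, each $u(w)$ is a generic point of $X$ and
\begin{equation}\label{eq:config}
r\le_c u(w)\ \text{ and }\ r\le_c w_a\quad\Longrightarrow\quad r\le_c u(w)_a
\end{equation}
for every real $r$, every node $u$ and every $a\in J$. The space $X$, with the identity as its only node, is a configuration. Shrinking a configuration gives a configuration.

\begin{lemma}\label{lemma:amalgam}
Let $w$ and $w'$ be generic points of configurations $(W,\mathcal U)$ and $(W',\mathcal U')$, and let $b\in J$. Suppose that for every $u'\in\mathcal U'$ there is a $u\in\mathcal U$ with $u'(w')_b=u(w)_b$, and that $w,w'$ are mutually generic over $w'_b$. Then \eqref{eq:config} holds for each of the points $u(w)$ and $u'(w')$, with $w_a\oplus w'_a$ in place of $w_a$.
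\end{lemma}
\begin{proof}
Let $r\le_c w_a\oplus w'_a$. Suppose first that $a\ge b$, so that $w'_b\le_c w_a$ and $w'_b\le_c w'_a$. If $r\le_c u(w)$, then $r\le_c w_a$ by \eqref{eq:mutual}, and hence $r\le_c u(w)_a$. The case $r\le_c u'(w')$ is symmetric.

Now suppose that $a<b$. By \ref{S1} we have $w'_a\le_c w_a$, so $r\le_c w_a$. This takes care of the nodes in $\mathcal U$. Let $r\le_c u'(w')$, and pick $u\in\mathcal U$ with $u'(w')_b=u(w)_b$. Since $r$ belongs to both $\LL[w]$ and $\LL[w']$, we get $r\le_c w'_b$ from \eqref{eq:mutual}. By \eqref{eq:config} for $W'$, we have $r\le_c u'(w')_b=u(w)_b$. By \eqref{eq:config} for $W$ and \ref{S1}, we conclude that $r\le_c u(w)_a\equiv_c u'(w')_a$.
\end{proof}

The lemma provides two ways of enlarging a configuration $(W,\mathcal U)$. Each is a two-step iteration with a countable dense subset. Its outcome is therefore a Borel function of the generic point of a new Polish space $W^*$.

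\emph{Doubling over $b\in J$.} Add a generic point $w$ of $W$, and then force again with the quotient of $\LL[w]$ over $\LL[w_b]$. This gives a generic point $w'$ of $W$ with $w'_b=w_b$, and $w,w'$ are mutually generic over $w_b$. Let $p_0,p_1\colon W^*\to W$ be Borel maps giving $w$ and $w'$. By Lemma~\ref{lemma:amalgam}, $W^*$ is a configuration with the nodes $u\circ p_i$, for $u\in\mathcal U$ and $i<2$.

\emph{Attaching a node.} Suppose that $U\subseteq X$ is open, $u$ is a node, and $u(w)\in[U]_b$ generically. Add a generic point $w$ of $W$, and then a point $x'\in U$ that is generic over $\LL[w]$ in the $b$-fiber of $u(w)$. The second forcing belongs to $\LL[u(w)_b]$, so $w$ and $x'$ are mutually generic over $x'_b=u(w)_b$. By Lemmas~\ref{lemma:fiber} and~\ref{lemma:amalgam}, $W^*$ is a configuration with the old nodes and a new node giving $x'$.

\subsection{The fusion}

The next proposition is the heart of the proof. It adds one element of $I$ to a system and, at the same time, arranges the degrees of countably many given reals along $I$. Note that its conclusion concerns \emph{all} the points of the new system, and not only the generic ones.

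\begin{proposition}\label{prop:fusion}
Let $(X,J)$ be a system, let $d\in I$ and $K=J\cup\{d\}$, let $C\subseteq X$ be a comeager Borel set, and let $\mathcal F$ be a countable set of Borel maps from $X$ to $\Can$. There are a system $(Y,K)$ and a refinement $h\colon Y\to X$ with $h[Y]\subseteq C$ such that the following hold in every generic extension, for every $y\in Y$ and all
\[
r,r'\in\{F(h(y))\mid F\in\mathcal F\}\cup\{y_a\mid a\in K\}.
\]
\begin{enumerate}[label={\upshape \arabic*)}]
\itemsep0.3em
\item\label{fusion1} Either $r\le_c r'$ or $r'\le_c r$.
\item\label{fusion2} If $r<_c r'$ and at least one of $r,r'$ is not equiconstructible with any $y_a$, $a\in K$, then there are $a_1<a_2<a_3$ in $J$ with $r\le_c y_{a_1}$ and $y_{a_3}\le_c r'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\mathcal F$ contains all the coordinates of $X$.

We first decide where each real should go. Let $w$ be a generic point of a configuration, and let $r$ be a real with $r\le_c u(w)$ for some node $u$. By \eqref{eq:config},
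\[
B(r)\coloneqq\{a\in J\mid r\le_c w_a\}=\{a\in J\mid r\le_c u(w)_a\}.
\]
This is a possibly empty final segment of $J$. Let $A(r)\coloneqq J\setminus B(r)$. The \emph{grade} $|r|$ of $r$ is given by the first of the following clauses that applies:
\begin{itemize}
\item $|r|=\min B(r)$, if this exists;
\item $|r|=\max A(r)$, if this exists;
\item $|r|=d$, if $A(r)<d<B(r)$;
\item $|r|$ is a new point, depending only on $B(r)$, placed between $A(r)$ and $B(r)$.
\end{itemize}
The grades lie in a linear order extending $K$, and they have the following properties:
\begin{enumerate}[label={\upshape (G\arabic*)}]
\itemsep0.3em
\item\label{G1} If $|r|<|r'|$, then $B(r')\subsetneq B(r)$.
\item\label{G2} $|u(w)_a|=a$ for every $a\in J$.
\item\label{G3} Between a grade outside $K$ and any other grade or element of $K$ there are infinitely many elements of $J$.
\end{enumerate}
For \ref{G1}, note that $|r|$ depends only on $B(r)$, and that $a\in B(r')\setminus B(r)$ would give $|r'|\le a\le|r|$. Property \ref{G2} follows from Lemma~\ref{lemma:fiber}. Property \ref{G3} holds because, in the last clause, $A(r)$ has no maximum, $B(r)$ has no minimum, and $d$ is not between them. We also set $|a|\coloneqq a$ for $a\in K$.

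Let $(c_n)_{n\in\omega}$ list every element of $K$ infinitely often. Let $(b_n,U_n)_{n\in\omega}$ list infinitely often every pair formed by an element of $J$ and a basic open subset of $X$. Write $\mathcal F$ as the union of an increasing sequence of finite sets $\mathcal F_n$, with the coordinate $x\mapsto x_0$ in $\mathcal F_0$.

We define configurations $(W_n,\mathcal U_n)$, each with a complete metric, and continuous maps $p^n_0,p^n_1\colon W_{n+1}\to W_n$ that send generic points to generic points. Let
\[
E_n\coloneqq\{F\circ u\mid F\in\mathcal F_n,\ u\in\mathcal U_n\}.
\]
For $e\in E_n$, we write $|e|$ for the grade of $e(w)$, where $w$ is the generic point of $W_n$. We require the following:
\begin{enumerate}[label={\upshape \roman*)}]
\itemsep0.3em
\item\label{c1} Every $u\in\mathcal U_n$ is continuous with range in $C$, and $u\circ p^n_i\in\mathcal U_{n+1}$ for $i<2$. The members of $E_n$ are continuous, and distinct members have disjoint ranges.
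\item\label{c2} The trivial condition of $W_n$ decides how the grades of the members of $E_n\cup\{c_n,d\}$ are ordered, which of them are in $K$, and the values of those in $K$. Whenever two of these grades are distinct and not both in $K$, there are three fixed elements of $J$ that generically lie between them.
\item\label{c3} For $e\in E_n$, we have $e\circ p^n_0=e\circ p^n_1$ if and only if $|e|\le c_n$.
\item\label{c4} For $k\le n$, the range of each composition $p^k_{i_k}\circ\dots\circ p^n_{i_n}$ has diameter at most $2^{-n}$.
\item\label{c5} If the range of $u\in\mathcal U_n$ is included in $[U_n]_{b_n}$ and $i<2$, then some $u'\in\mathcal U_{n+1}$ has range in $U_n$ and satisfies $u'(w)_{b_n}=u(p^n_i(w))_{b_n}$ for all $w\in W_{n+1}$.
\end{enumerate}

The parts of \ref{c1} and \ref{c2} that concern a single configuration can always be arranged by shrinking. For \ref{c1}, note that two distinct continuous maps have disjoint ranges on some nonempty open set; for \ref{c2}, use \ref{G3}. We obtain $W_0$ in this way from the one-node configuration $X$.

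Suppose that $W_n$ is given. Call $e\in E_n$ \emph{low} if $|e|\le c_n$, and \emph{high} otherwise. Assume that some member is high. By \ref{G1}, generically some $b\in J$ belongs to $B(e(w))$ for all low $e$ and for no high $e$. So there are a nonempty open $O\subseteq W_n$, a fixed $b\in J$ and Borel maps $\Phi_e$ such that, generically on $O$,
\[
e(w)=\Phi_e(w_b)\ \text{ for low }e,\qquad e(w)\not\le_c w_b\ \text{ for high }e.
\]
Double $O$ over $b$, obtaining $w$ and $w'$. If $e$ is low, then $e(w)=e(w')$. If $e$ is high, then $e(w)\ne e(w')$ by \eqref{eq:mutual}. If instead no member of $E_n$ is high, we skip the doubling and let $w'=w$.

Next, attach one at a time the finitely many nodes required by \ref{c5}. Let $p^n_0$ and $p^n_1$ be the maps that give $w$ and $w'$ on the resulting configuration. Finally, shrink this configuration so that all the maps involved are continuous, the generic equalities above hold everywhere, and \ref{c1}, \ref{c2}, \ref{c4} and \ref{c5} hold. This defines $W_{n+1}$ and ends the construction.

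For $s\in\Can$, let $w_n(s)$ be the unique point of $W_n$ that lies in the closure of the range of $p^n_{s(n)}\circ\dots\circ p^m_{s(m)}$ for every $m\ge n$. It exists by \ref{c4}. It depends continuously on $s$, and only on the values of $s$ from $n$ on. Moreover, $w_n(s)=p^n_{s(n)}(w_{n+1}(s))$. For $e\in E_n\cup\mathcal U_n$ and $m\ge n$, let
\[
\hat e(s)\coloneqq e(w_n(s)),\qquad e^{s,m}\coloneqq e\circ p^n_{s(n)}\circ\dots\circ p^{m-1}_{s(m-1)}\in E_m\cup\mathcal U_m .
\]
Thus $\hat e(s)=e^{s,m}(w_m(s))$. Grades can be computed at a single node, and the maps $p^k_i$ preserve genericity. Hence whatever holds generically on $W_n$ about $|e|$ and $|e'|$ holds generically on $W_m$ about $|e^{s,m}|$ and $|(e')^{s,m}|$.

For $a\in K$, let $H_a\coloneqq\{m\in\omega\mid c_m<a\}$. When $a$ is considered together with $E_n$, we let $\hat a(s)\coloneqq (s\cap H_a)\setminus n$ and $a^{s,m}\coloneqq a$. The claims below hold, with the same proofs, in every generic extension.

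\begin{claim}\label{claim:equal}
Let $e\in E_n\cup K$ and $s,t\in\Can$. Then $\hat e(s)=\hat e(t)$ if and only if $|e^{s,m}|\le c_m$ for every $m\ge n$ with $s(m)\ne t(m)$.
\end{claim}
\begin{proof}
For $e\in K$ this is the definition of $H_e$, so let $e\in E_n$. If the condition holds, then $e^{s,m}=e^{t,m}$ for all $m\ge n$, by \ref{c3} and induction. Hence $\hat e(t)=\hat e(t_m)$, where $t_m$ agrees with $s$ below $m$ and with $t$ from $m$ on. As $t_m$ converges to $s$, we get $\hat e(t)=\hat e(s)$.

If the condition first fails at $m$, then $e^{s,m}=e^{t,m}$, while $e^{s,m+1}\ne e^{t,m+1}$ by \ref{c3}. By \ref{c1}, the last two maps have disjoint ranges, so $\hat e(s)\ne\hat e(t)$.
\end{proof}

\begin{claim}\label{claim:reduce}
If $e,e'\in E_n\cup K$ and generically $|e|\le|e'|$, then $\hat e(s)\le_c\hat e'(s)$ for every $s\in\Can$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:equal}, $\hat e'(s)=\hat e'(t)$ implies $\hat e(s)=\hat e(t)$. By compactness, $\hat e=\varphi\circ\hat e'$ for a continuous map $\varphi$ on the range of $\hat e'$, and $\varphi$ is coded in $\LL$.
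\end{proof}

Let $Y$ be the set of all triples $(n,u,s)$ with $u\in\mathcal U_n$ and $s\in\Can$, topologized as a countable disjoint union of Cantor spaces. For $y=(n,u,s)$, let
\[
h(y)\coloneqq\hat u(s),\qquad y_a\coloneqq h(y)_a\ \text{ for }a\in J,\qquad y_d\coloneqq s\cap H_d\ \text{ if }d\notin J.
\]
These maps are continuous, and $h[Y]\subseteq C$. If $F\in\mathcal F$ and $m$ is large enough, then $F(h(y))=\hat e(s)$ for $e=F\circ u^{s,m}\in E_m$. In particular, by \ref{G2} and Claim~\ref{claim:reduce},
\begin{equation}\label{eq:bits}
y_a\equiv_c s\cap H_a\quad\text{for every }a\in K.
\end{equation}

\begin{claim}
$(Y,K)$ is a system.
\end{claim}
\begin{proof}
Suppose that $y=(n,u,s)$ and $y'=(n',u',t)$ satisfy $y_b=y'_b$. We first show that, for all large enough $m$:
\begin{enumerate}[label={\upshape (\alph*)}]
\item $s$ and $t$ agree on $H_b\setminus m$;
\item the equality $y_b=y'_b$ persists if we overwrite both $s$ and $t$, from $m$ on, with one and the same sequence.
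\end{enumerate}
This is clear if $b\notin J$. If $b\in J$, the $b$-th coordinates of $u^{s,m}$ and $(u')^{t,m}$ are members of $E_m$ with a common value. By \ref{c1}, they are the same map $e$, which gives (b). Moreover, $\hat e(s)=\hat e(t)$ and $|e|=b$, so Claim~\ref{claim:equal} gives (a).

Since $H_a\subseteq H_b$ for $a\le b$, condition \ref{S1} follows from \eqref{eq:bits} and (a). By (b), if $U$ is a neighborhood of $y$, then $[U]_b$ is a neighborhood of $y'$, which gives \ref{S2}. Finally, let $a<b$. If $m$ is large and $c_m=a$, then changing $s(m)$ preserves $y_a$ and changes $y_b$, by Claim~\ref{claim:equal}. This gives \ref{S3}.
\end{proof}

\begin{claim}
$h$ is a refinement.
\end{claim}
\begin{proof}
Let $y=(n,u,s)$, let $b\in J$, and let $U$ be a basic open set that meets the $b$-fiber of $h(y)$. Then $[U]_b$ is an open neighborhood of $h(y)$. By \ref{c4}, it includes the range of $u^{s,m}$ for all large $m$. Pick such an $m$ with $(b_m,U_m)=(b,U)$, and let $u'$ be given by \ref{c5} for $u^{s,m}$ and $i=s(m)$. Then $y'=(m+1,u',s)$ satisfies $y'_b=y_b$ and $h(y')\in U$.
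\end{proof}

It remains to check \ref{fusion1} and \ref{fusion2}. Let $y=(n,u,s)$. For some $m$ and some $e,e'\in E_m\cup\{d\}$, we have $r\equiv_c\hat e(s)$ and $r'\equiv_c\hat e'(s)$. By \ref{c2} and Claim~\ref{claim:reduce}, the reals $r$ and $r'$ are comparable.

Under the hypotheses of \ref{fusion2}, we must have $|e|<|e'|$. These grades are not both in $K$, since $|e|=a\in K$ implies $r\equiv_c y_a$ by Claim~\ref{claim:reduce} and \eqref{eq:bits}, and likewise for $e'$. By \ref{c2}, there are $a_1<a_2<a_3$ in $J$ that generically lie between $|e|$ and $|e'|$. Then $r\le_c y_{a_1}$ and $y_{a_3}\le_c r'$, again by Claim~\ref{claim:reduce} and \eqref{eq:bits}.
\end{proof}

\subsection{The forcing}

Still in $\LL$, fix an enumeration $\langle d_\alpha\mid\alpha<\omega_1\rangle$ of $I$, possibly with repetitions, and an enumeration $\langle\Phi_\xi\mid\xi<\omega_1\rangle$ of the Borel maps from $\Can$ to $\Can$. Fix also a $\diamondsuit$-sequence $\langle S_\alpha\mid\alpha<\omega_1\rangle$ with $S_\alpha\subseteq\alpha\times\omega$.

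We define systems $(X_\alpha,J_\alpha)$ and commuting refinements $h_{\alpha\beta}\colon X_\alpha\to X_\beta$, for $\beta\le\alpha<\omega_1$. Once $X_\beta$ is defined, we fix a base $\{U^\beta_k\mid k\in\omega\}$ of nonempty open sets and an enumeration $\langle F^\beta_\xi\mid\xi<\omega_1\rangle$ of the Borel maps from $X_\beta$ to $\Can$.

Let $X_0$ be a single point and let $J_0=\{0\}$. At limit stages take the inverse limit, using Lemma~\ref{lemma:limit} along a cofinal sequence. Given $X_\alpha$, let $C_\alpha$ be the set of all $x\in X_\alpha$ such that:
\begin{itemize}
\item $x_b\ne\Phi_\xi(x_a)$ for all $a<b$ in $J_\alpha$ and all $\xi\le\alpha$;
\item if the open set $O_\alpha\coloneqq\bigcup\{h_{\alpha\beta}^{-1}[U^\beta_k]\mid(\beta,k)\in S_\alpha\}$ is dense, then $x\in O_\alpha$.
\end{itemize}
This set is comeager by Lemma~\ref{lemma:fiber}. We obtain $X_{\alpha+1}$ from Proposition~\ref{prop:fusion}, applied to $d_\alpha$, $C_\alpha$ and $\{F^\beta_\xi\circ h_{\alpha\beta}\mid\beta,\xi\le\alpha\}$.

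Let $\mathbb P$ be the set $\omega_1\times\omega$, preordered by
\[
(\alpha,l)\le(\beta,k)\iff\beta\le\alpha\ \text{ and }\ h_{\alpha\beta}[U^\alpha_l]\subseteq U^\beta_k.
\]
If $\beta\le\alpha$, the conditions $(\alpha,l)$ and $(\beta,k)$ are compatible if and only if $U^\alpha_l$ meets $h_{\alpha\beta}^{-1}[U^\beta_k]$. As refinements have dense range, every condition has extensions with arbitrarily large first coordinate.

\begin{lemma}
$\mathbb P$ is ccc.
\end{lemma}
\begin{proof}
Let $A$ be a maximal antichain. There is a limit $\alpha$ such that $S_\alpha=A\cap(\alpha\times\omega)$ and every member of $\alpha\times\omega$ is compatible with a member of $S_\alpha$. Then $O_\alpha$ is dense in the inverse limit $X_\alpha$, so the range of $h_{\gamma\alpha}$ is included in $O_\alpha$ for every $\gamma>\alpha$. Hence every condition $(\gamma,l)$ with $\gamma>\alpha$ is compatible with a member of $S_\alpha$. These conditions are dense, and thus $A=S_\alpha$.
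\end{proof}

Let $G$ be $\mathbb P$-generic over $\LL$. Below any $(\alpha,k)$, it is dense to extend some $(\alpha,l)$ such that $U^\alpha_l$ has arbitrarily small diameter, in a fixed complete metric, and has closure included in $U^\alpha_k$. Therefore $G$ determines points $g^\alpha\in X_\alpha$ such that
\[
(\alpha,k)\in G\iff g^\alpha\in U^\alpha_k,\qquad h_{\alpha\beta}(g^\alpha)=g^\beta.
\]
For $a\in I$, let $g_a\coloneqq(g^\alpha)_a$ for any $\alpha$ with $a\in J_\alpha$. Call a real of $\LL[G]$ \emph{principal} if it is equiconstructible with some $g_a$.

\begin{proposition}\label{prop:final}
In $\LL[G]$, the following hold:
\begin{enumerate}[label={\upshape \arabic*)}]
\itemsep0.3em
\item\label{final1} If $a<b$, then $g_a<_c g_b$.
\item\label{final2} $(\Dc,\le_c)$ is a linear order. If $r<_c r'$ are not both principal, then $r<_c g_a<_c r'$ for some $a\in I$.
\item\label{final3} If $r$ is not principal, there is an $\alpha<\omega_1$ such that, for every $a\in I$, some $g_b$ with $b\in J_\alpha$ lies strictly between $r$ and $g_a$.
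\end{enumerate}
\end{proposition}
\begin{proof}
\ref{final1} We have $g_a\le_c g_b$ by \ref{S1}. Since $g^\alpha\in C_\alpha$ for all $\alpha$, we have $g_b\ne\Phi_\xi(g_a)$ for all $\xi$. As $\omega_1$ is preserved, $g_b\not\le_c g_a$.

\ref{final2} By the ccc, every real of $\LL[G]$ is of the form $F^\beta_\xi(g^\beta)$. Hence, for all large enough $\alpha$, it is one of the reals to which Proposition~\ref{prop:fusion} applies at step $\alpha$, with $y=g^{\alpha+1}$. Both assertions follow. For the second, take $a=a_2$ and use \ref{final1}.

\ref{final3} Choose $\alpha$ such that Proposition~\ref{prop:fusion} applies to $r$ at every step $\beta\ge\alpha$. We argue by induction on the least $\beta\ge\alpha$ with $a\in J_{\beta+1}$. Step $\beta$ gives an $a'\in J_\beta$ such that $g_{a'}$ lies strictly between $r$ and $g_a$. If $\beta=\alpha$, take $b=a'$. Otherwise, apply the induction hypothesis to $a'$.
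\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:representation}}]
We work in $\LL[G]$. By \ref{final1} and \ref{final2} of Proposition~\ref{prop:final}, $\Omega$ is a strictly increasing map on the linear order $\Dc$, and $\Omega(\mathbf g_a)=\{b\mid b\le a\}$. Principal initial segments belong to $\mathcal R$, since they are constructible and $g_a$ is constructible only for $a=0$. It remains to show that the non-principal reals correspond to the gaps in $\mathcal R$.

Let $r$ be non-principal, let $z=\Omega(\mathbf r)$, and take $\alpha$ as in \ref{final3} of Proposition~\ref{prop:final}. Then $z$ has no greatest element, $I\setminus z$ has no least element, and $J_\alpha$ is cofinal in $z$ and coinitial in $I\setminus z$. Since $I$ is $\sigma$-directed, $J_\alpha$ has an upper bound, and this bound cannot belong to $z$. So $z$ is a countable gap, and $z\equiv_c z\cap J_\alpha$.

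Let $b\in J_\alpha\setminus z$, so that $r\in\LL[g_b]$. By absoluteness, $\LL[g_b]$ contains a point $x\in X_\alpha$ with $x_b=g_b$. By \ref{S1},
\[
z\cap J_\alpha=\{a\in J_\alpha\mid a\le b\text{ and }x_a\le_c r\}\in\LL[g_b].
\]
Thus $z\le_c g_b$. Every $a\notin z$ is strictly above such a $b$, and so $g_a\not\le_c z$. Hence $z\in\mathcal R$.

Conversely, let $z\in\mathcal R$ be a gap. Choose $\alpha$ such that $J_\alpha$ is cofinal in $z$ and coinitial in $I\setminus z$. Then $z$ is equiconstructible with a real. As the degrees are linearly ordered, $z\le_c g_b$ for every $b\notin z$. In $\LL(z)$, choose in $J_\alpha$ an increasing sequence $(a_n)$ cofinal in $z$ and a decreasing sequence $(b_n)$ coinitial in $I\setminus z$.

Let $x^0\coloneqq g^\alpha$. Given $x^n$, let $t_n\coloneqq(x^n)_{b_n}$, and let $x^{n+1}$ be the $<_{\LL[t_n]}$-least point of $X_\alpha$ whose $b_n$-th coordinate is $t_n$. By \ref{S1} and induction, $(x^n)_a\equiv_c g_a$ for all $a\le b_n$ in $J_\alpha$. From $n+1$ on, the recursion can be carried out inside $\LL[t_n]=\LL[g_{b_n}]$. Therefore the real $r\coloneqq\bigoplus_m(x^m)_{a_m}$ satisfies $g_{a_n}\le_c r\le_c g_{b_n}$ for all $n$, and $\Omega(\mathbf r)=z$.
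\end{proof}

\section{Proofs of Theorems~\ref{thm:main1} and \ref{thm:main2}}\label{sec:mainproofs}

The necessity half of Theorem~\ref{thm:main1} rests on the next proposition, which extends Lubarsky's completeness theorem \cite{Lubarsky} from countable chains to scattered chains of any size. As in Lubarsky's argument, and as at the end of the last section, we fill a gap by choosing representatives through the canonical well-orderings. Hausdorff's relations ensure that the choices converge to the gap.

\begin{proposition}\label{prop:nogap}
Let $I\in\LL$ be a scattered linear order, and suppose that there is an isomorphism $\pi$ from $I$ onto an initial segment of $(\Dc,\le_c)$. Then $I$ has no countable gaps in $\LL$.
\end{proposition}
\begin{proof}
Suppose that $z$ is a countable gap of $I$ in $\LL$.

\begin{claim}
There are $a_0\in z$ and a constructible sequence of ordinals $(\gamma_n)_{n\in\omega}$ such that:
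\begin{enumerate}[label={\upshape (\alph*)}]
\item for all $a\in z$ and $n\in\omega$, there is an $a'>a$ in $z$ with $a\not\sim_{\gamma_n}a'$;
\item every sequence $a_0<a_1<\cdots$ in $z$ with $a_n\not\sim_{\gamma_n}a_{n+1}$ for all $n$ is cofinal in $z$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\delta$ be least such that some nonempty final segment of $z$ lies in a single $\sim_\delta$-class, and pick $a_0$ in that segment. As $z$ has no greatest element, $\delta>0$. By the minimality of $\delta$, (a) holds whenever all the $\gamma_n$ are below $\delta$.

If $\delta=\xi+1$, let $\gamma_n=\xi$ for all $n$. For $a\ge a_0$ in $z$, the interval $[a_0,a]$ meets only finitely many $\sim_\xi$-classes, which gives (b).

If $\delta$ is a limit, take a constructible sequence $(a^*_n)$ above $a_0$ and cofinal in $z$, and let $\gamma_n<\delta$ be least such that $a_0\sim_{\gamma_n}a^*_n$. By convexity, a sequence as in (b) satisfies $a_{n+1}>a^*_n$ for all $n$.
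\end{proof}

Symmetrically, fix $b_0\notin z$ and $(\gamma'_n)_{n\in\omega}$ for decreasing sequences in $I\setminus z$. Let $Z$ be the set of reals whose degree belongs to $\pi[z]$. If the degree of $y$ belongs to $\pi[I\setminus z]$, then the real degrees of $\LL[y]$ form a scattered linear order with $\pi[z]$ as an initial segment. By Lemma~\ref{lemma:cuts}, $Z\in\LL[y]$.

Pick reals $x_0\in\pi(a_0)$ and $y_0\in\pi(b_0)$. Given $x_n$ and $y_n$, let $(x_{n+1},y_{n+1})$ be the $<_{\LL[y_n]}$-least pair of reals such that
\begin{gather*}
x_{n+1}\in Z,\qquad x_n<_c x_{n+1},\qquad \mathbf x_n\not\sim_{\gamma_n}\mathbf x_{n+1},\\
y_{n+1}\notin Z,\qquad y_{n+1}<_c y_n,\qquad \mathbf y_n\not\sim_{\gamma'_n}\mathbf y_{n+1}.
\end{gather*}
Such a pair exists by (a). By (b), the degrees $\mathbf x_n$ are cofinal in $\pi[z]$, and the degrees $\mathbf y_n$ are coinitial in $\pi[I\setminus z]$. From $n$ on, the recursion can be carried out inside $\LL[y_n]$, which also contains $x_0,\dots,x_n$. So $r\coloneqq\bigoplus_m x_m$ satisfies $x_n\le_c r\le_c y_n$ for all $n$. Since $\pi[I]$ is an initial segment, $\mathbf r=\pi(c)$ for some $c\in I$. Then $c$ is the greatest element of $z$ or the least element of $I\setminus z$, a contradiction.
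\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main1}}]
The implication 1) $\Rightarrow$ 2) is trivial. For 2) $\Rightarrow$ 3), recall that $\Dc$ has a least element and is $\sigma$-directed, and apply Proposition~\ref{prop:nogap}.

3) $\Rightarrow$ 1): Let $\LL[G]$ be the extension given by Theorem~\ref{thm:representation}. A countable gap of $I$ in $\LL[G]$ would belong to $\LL$ by Lemma~\ref{lemma:cuts}, and it would be a countable gap in $\LL$ by the ccc. So $\mathcal R$ consists of the principal initial segments of $I$, and $\Dc\cong I$.
\end{proof}

\begin{corollary}
Let $I\in\LL$ be a nonempty scattered linear order of size at most $\aleph_1$ in $\LL$. Then $I$ is isomorphic to an initial segment of $(\Dc,\le_c)$ in some generic extension of $\LL$ if and only if it has a least element and no countable gaps in $\LL$.
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:nogap} for one direction, and Theorem~\ref{thm:main1} applied to $I+1$ for the other.
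\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main2}}]
Apply Theorem~\ref{thm:representation} to $I=\mathbb Q\cap[0,1]$. The map $z\mapsto\sup z$ identifies $\hat I$ with the interval $[0,1]$ of $\LL[G]$. It identifies $\mathcal R$ with a subset of $[0,1]$ that contains all its rational points. Hence $\Dc$ is an infinite dense linear order.
\end{proof}

In this model, $\mathcal R$ also contains every constructible gap. So $\Dc$ is a separable order in which every nonempty open interval has size $\aleph_1$.

\section{Proofs of Theorems~\ref{thm:main3} and \ref{thm:main4}}\label{sec:last}

In the model of Theorem~\ref{thm:main2}, the degrees form a dense subset of $[0,1]$. We now show that no construction can produce the whole interval, even as a suborder of $\Dc$. Throughout this section we work in $\mathsf{ZF}$.

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main3}}]
Suppose that $f\colon\mathbb R\to\Dc$ is strictly increasing. Pick $r\in f(1)$ and let $N=\LL[r]$. The reals in $f(2)$ do not belong to $N$. The map $f$ sends $(0,1)$ injectively into the set of real degrees of $N$, which has size at most $\aleph_1$ in $N$. Hence $\omega_1^N=\omega_1$, and the reals can be well-ordered. Passing to $\LL[A]$, where $A$ is a set of ordinals coding all the reals and $f\upharpoonright(0,1)$, we may assume the axiom of choice.

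Since $N$ satisfies $\mathsf{CH}$ and $\omega_1^N=\omega_1$, every countable set of reals of $N$ is included in a set that is countable in $N$. In particular, there is a sequence $(d_n)_{n\in\omega}\in N$ of reals that represents $f(q)$ for every rational $q\in(0,1)$. For $t\in(0,1)$, let
\[
\mu(t)\coloneqq\{n\in\omega\mid\mathbf d_n\le_c f(t)\}.
\]
Each $\mu(t)$ belongs to $N$, by the absoluteness of $\le_c$. The map $\mu$ is Borel, because each set $\{t\mid n\in\mu(t)\}$ is a final segment of $(0,1)$. It is also injective: if $t<q<t'$ with $q$ rational and $\mathbf d_n=f(q)$, then $n\in\mu(t')\setminus\mu(t)$. So the range of $\mu$ is an uncountable analytic subset of $N$, and it includes a nonempty perfect set. By Theorem~\ref{thm:GS}, every real belongs to $N$, a contradiction.

The second assertion follows, since $t\mapsto\{q\in\mathbb Q\mid q<t\}$ is a strictly increasing map from $\mathbb R$ to $\mathcal P(\mathbb Q)$.
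\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main4}}]
Suppose that the degrees below $\mathbf g$ form an infinite Boolean algebra. Call one of them \emph{large} if it has infinitely many predecessors. Every large degree is the join of two disjoint nonzero degrees, at least one of which is large. So we can fix reals $d,r_0\le_c g$ such that $d\notin\LL$, $\mathbf r_0$ is large, and $\mathbf d\wedge\mathbf r_0=\mathbf 0$.

Given $r_n$, let $(y_n,r_{n+1})$ be the $<_{\LL[r_n]}$-least pair of reals such that $y_n\notin\LL$, $\mathbf r_{n+1}$ is large, and $\mathbf y_n\wedge\mathbf r_{n+1}=\mathbf 0$. Then $(y_m)_{m\ge n}\in\LL[r_n]$ for every $n$. Let $z\coloneqq\bigoplus_n z_n$, where $z_n=y_n$ if $n\in d$, and $z_n=\emptyset$ otherwise. Note that $z\le_c g$.

If $n\in d$, then $y_n\le_c z$. If $n\notin d$, then
\[
z\le_c d\oplus y_0\oplus\dots\oplus y_{n-1}\oplus r_{n+1}.
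\]
The degree of each term on the right is disjoint from $\mathbf y_n$, so $y_n\not\le_c z$ by distributivity. Let $t$ be a real of degree $\mathbf z\wedge\mathbf r_0$. Then
\[
d=\{n\in\omega\mid y_n\le_c t\}\in\LL[r_0],
\]
which contradicts the choice of $d$ and $r_0$.
\end{proof}

Theorem~\ref{thm:main1} leaves two kinds of constructible linear orders unclassified, and we end by asking about them.

\begin{question}
Does Theorem~\ref{thm:main1} extend to the scattered orders of size $\aleph_2$ in which every element has at most $\aleph_1$ predecessors?
\end{question}

\begin{question}
Can $(\Dc,\le_c)$ be isomorphic to a constructible linear order that is not scattered, such as the unit interval of $\LL$?
\end{question}

\end{document}
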